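\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cut}{\operatorname{cut}}

\title{Drawing Geophylogenies --\\ A Short Proof that Minimizing Leader Crossings is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{geophylogeny} is a rooted binary tree whose leaves are matched to points (sites) on a map.
With external labeling, the tree is drawn above the map and a \emph{leader} joins each leaf to its site.
Klawitter, Klesen, Scholl, van Dijk, and Zaft proved that embedding the tree with the fewest leader crossings is NP-hard, both for straight and for L-shaped leaders.
We give a shorter proof by a reduction from \textsc{Minimum Bisection}.
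It needs no gadgets to hold subtrees in place, and it counts all crossings with a single symmetry argument.
The proof also extends to sites in general position and to two leader types with diagonal segments.
\end{abstract}

\section{Introduction}

A \emph{phylogenetic tree} records how a set of taxa descend from a common ancestor.
If each taxon also comes with a location, such as the place where it was sampled, then the tree and the map together form a \emph{geophylogeny}.
A common way to show both is to put the leaves on the upper boundary of the map and to join each leaf to its site by a \emph{leader}.
The two children of any inner vertex may be swapped, and one would like to use this freedom to have few crossings between leaders.

\paragraph{Labeling Geophylogenies.}
This task is a variant of external labeling~\cite{BNN} in which a tree constrains the order of the labels.
Klawitter, Klesen, Scholl, van Dijk, and Zaft~\cite{KKSDZ} formalized it and proved that its decision version is NP-complete for \texttt{s}- and \texttt{po}-leaders.
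Their reduction, inspired by one of Bekos et~al.~\cite{BCF}, starts from \textsc{Max-Cut} and has three kinds of gadgets.
A vertex gadget consists of two subtrees, and an edge gadget consists of four sites on the central axis of the map.
Fixing gadgets, interleaved with the vertex gadgets, force the two subtrees of a vertex to opposite sides.
The analysis inspects the possible leaf orders for single edges, for adjacent edges, and for disjoint edges.
It also has to show that moving a fixing gadget is too expensive and, for each leader type, that the fixing gadgets can be kept clear of the other leaders.
We are not aware of another proof of this theorem.

\paragraph{Further Related Work.}
Van Dijk, Speckmann, and Steenkamer~\cite{DSS} extended the model to region sites and adaptive leaf positions.
Depian, van Dijk, and N\"ollenburg~\cite{DDN} distributed the leaders over several crossing-free pages.
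They also reduced the time to recognize crossing-free instances with $N$ taxa and \texttt{s}-leaders from $\mathcal{O}(N^6)$ to $\mathcal{O}(N^5)$.
For the related tanglegrams, Fernau, Kaufmann, and Poths~\cite{FKP} showed that crossing minimization is NP-hard with two variable trees and polynomial with one.

\paragraph{Results and Contribution.}
We reprove the NP-completeness theorem of Klawitter et~al.\ in full (Section~\ref{sec:np}).
From their construction we keep the nested vertex subtrees, the reading of left and right as a bipartition, and the sites on the central axis that list the edges once forwards and once backwards.
Letting an order cancel against its reverse is also the idea behind McGarvey's construction in voting theory~\cite{McG}.

Our change is to give each vertex \emph{one} subtree, to make all these subtrees \emph{equally large}, and to reduce from \textsc{Minimum Bisection}.
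The axis then bisects the vertex set in every drawing, so nothing has to be fixed in place.
Moreover, we count crossings per pair of vertices instead of per pair of edges, which replaces the case analysis by one formula.
The argument carries over to \texttt{do}- and \texttt{pd}-leaders, for which Klawitter et~al.\ expected hardness (Section~\ref{sec:variants}).

\section{Definitions and Notation}
\label{sec:prelim}

We use the model of Klawitter et~al.~\cite{KKSDZ}.
A \emph{geophylogeny} $G$ is given by a rooted binary tree $T$ with $N$ leaves, an axis-parallel rectangle $R$ (the \emph{map}), and one point in $R$ for each leaf (its \emph{site}).
There are $N$ evenly spaced \emph{positions} on the upper boundary of $R$, and all coordinates are rational.
An \emph{embedding} of $T$ designates a left and a right child at each inner vertex.
It yields a \emph{leaf order}, in which the leaves are assigned to the positions.
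The leaves of any subtree thus occupy consecutive positions.

An \emph{\texttt{s}-leader} is the line segment from a site to its leaf.
A \emph{\texttt{po}-leader} runs horizontally from the site and then vertically up to the leaf.
Two leaders \emph{cross} if they have a point in common, and the number of crossings is the number of such pairs.

For rooted trees $X_1,\dots,X_r$, the \emph{caterpillar} $C(X_1,\dots,X_r)$ is $X_1$ if $r=1$.
Otherwise it is the tree whose root has the subtrees $X_1$ and $C(X_2,\dots,X_r)$.
Given $A\subseteq\{1,\dots,r\}$, we can, for each $i<r$, put $X_i$ on the left if $i\in A$ and on the right otherwise.
From left to right, we then see the $X_i$ with $i\in A$ by increasing index, followed by the remaining $X_i$ by decreasing index.
We call this the \emph{$A$-arrangement}.
In particular, the fully increasing and the fully decreasing order are both possible.

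\section{NP-Hardness}
\label{sec:np}

A \emph{bisection} $(A,B)$ of a graph is a partition of its vertices into two sets of equal size, and $\cut(A,B)$ is the number of edges between them.
\textsc{Minimum Bisection} asks whether a given simple graph $H$ has a bisection with $\cut(A,B)\le c$.
Like unweighted \textsc{Max-Cut}, it is NP-complete~\cite{GJS}.
(To get from the latter to the former, add $\nu$ isolated vertices to a graph on $\nu$ vertices and take the complement. Cuts with $x$ edges then correspond to bisections with $\nu^2-x$ edges.)

We call the line $x=0$ the \emph{axis}.
The following lemma contains all the geometry we need.

\begin{lemma}\label{lem:rule}
Suppose that the sites are distinct points on the axis below the upper boundary of $R$, and that no position lies on the axis.
Then two \texttt{s}-leaders, or two \texttt{po}-leaders, cross if and only if their leaves are on the same side of the axis and the leaf farther from the axis has the higher site.
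\end{lemma}

\begin{proof}
Let $p$ be the lower and $q$ the higher site, with leaves $\ell_p$ and $\ell_q$.
By symmetry, let $\ell_p$ be right of the axis.
The leader of $q$ lies in the horizontal strip between $q$ and the upper boundary.
Within this strip, the leader of $p$ is a single segment $\sigma$ that starts strictly right of $q$ and ends at $\ell_p$.
If $\ell_q$ is right of $\ell_p$, then the leader of $q$ starts left of $\sigma$ and ends right of it, so the two cross.
Otherwise both ends of the leader of $q$ are strictly left of $\sigma$.
Then so is the whole leader: an \texttt{s}-leader is a segment, and for \texttt{po}-leaders $\sigma$ is vertical and the bend is directly below $\ell_q$.
\end{proof}

\begin{theorem}[Klawitter et~al.~\cite{KKSDZ}]\label{thm:np}
Given a geophylogeny $G$ and a positive integer $k$, deciding whether $G$ has a leaf order with at most $k$ leader crossings is NP-complete.
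This holds for \texttt{s}-leaders and for \texttt{po}-leaders.
\end{theorem}

\begin{proof}
An embedding of $T$ is a certificate that can be verified by testing all pairs of leaders, so the problem is in NP.

For the hardness, let $(H,c)$ be an instance of \textsc{Minimum Bisection} with vertices $1,\dots,n$, with $m$ edges, and with maximum degree $d$.
We may assume that $n\ge4$ is even, $m\ge1$, and $c\ge0$.
For $i\ne j$, let $a_{ij}=1$ if $\{i,j\}$ is an edge and $a_{ij}=0$ otherwise.
We construct one geophylogeny for both leader types; see Figure~\ref{fig:example}.

\paragraph{Construction.}
Attach $d-\deg(i)$ loops to each vertex $i$, and number the edges and loops together by $1,\dots,M$.
Let $S_i$ contain $h$ and $-h$ for each edge or loop $h$ at $i$. Then
\[
  |S_i|=2d,\qquad S_i=-S_i,\qquad |S_i\cap S_j|=2a_{ij}\quad\text{for } i\ne j .
\]
For each vertex $i$ and each $h\in S_i$, create a leaf $\ell_{i,h}$ with site
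\[
  p_{i,h}=(0,\;nh+i).
\]
The sites are thus ordered from bottom to top by $h$, with ties broken by $i$.
Let $T_i$ be the caterpillar on the leaves $\ell_{i,h}$, listed by increasing $h$, and let $T=C(T_1,\dots,T_n)$.
This tree has $N=2dn$ leaves.
The map is $R=[-N,N]\times[-nM,\,n(M+2)]$, and the positions have the x-coordinates $\pm1,\pm3,\dots,\pm(N-1)$.
Finally, set
\[
  k=k_0+c,\qquad\text{where}\quad k_0=4d^2\binom{n/2}{2}-m .
\]
We have $k>0$, since $4d^2\binom{n/2}{2}\ge dn\ge 2m$.
The construction takes polynomial time, and Lemma~\ref{lem:rule} applies to it.

\paragraph{Vertex Pairs.}
Suppose that $T_i$ and $T_j$ lie on the same side of the axis, with $T_i$ farther out.
By Lemma~\ref{lem:rule}, the crossings between their leaders correspond to the pairs $(h,g)\in S_i\times S_j$ for which $p_{i,h}$ is above $p_{j,g}$.
Of all $4d^2$ pairs, $2a_{ij}$ have $h=g$.
Exactly half of the others have $h>g$, because $(h,g)\mapsto(-h,-g)$ exchanges the pairs with $h>g$ and those with $h<g$.
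The pairs with $h=g$ count only if $i>j$.
The number of crossings between $T_i$ and $T_j$ is therefore
\begin{equation}\label{eq:pair}
  2d^2-a_{ij}\quad\text{if } i<j,
  \qquad\text{and}\qquad
  2d^2+a_{ij}\quad\text{if } i>j .
\end{equation}

\paragraph{From Leaf Orders to Bisections.}
Consider any leaf order.
Each $T_i$ occupies $2d$ consecutive positions, so the first $n/2$ of these subtrees fill exactly the positions left of the axis.
Their indices form a set $A$, the other indices form a set $B$, and $(A,B)$ is a bisection of $H$.
There are $2\binom{n/2}{2}$ vertex pairs inside $A$ or inside $B$, and $m-\cut(A,B)$ of them are edges.
By~\eqref{eq:pair}, the number of crossings is at least
\begin{equation}\label{eq:total}
  \sum_{\substack{i<j\\ i,j\in A\text{ or }i,j\in B}}\bigl(2d^2-a_{ij}\bigr)\;=\;k_0+\cut(A,B).
\end{equation}

\paragraph{From Bisections to Leaf Orders.}
Given a bisection $(A,B)$, take the $A$-arrangement of $T_1,\dots,T_n$.
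It puts $A$ left and $B$ right of the axis, and on each side smaller indices are farther out.
Every pair on the same side thus attains the first value in~\eqref{eq:pair}.
Embed each $T_i$ such that $h$ increases towards the axis.
By Lemma~\ref{lem:rule}, there is then no crossing within a subtree $T_i$ and none between the two sides.
Hence there are exactly $k_0+\cut(A,B)$ crossings.

\medskip
Together, the two directions show that $G$ has a leaf order with at most $k_0+c$ crossings if and only if $H$ has a bisection with $\cut(A,B)\le c$.
\end{proof}

\newcommand{\blk}[5]{%
  \draw[#3,thick] (0,#4) -| (#1-1,9);
  \draw[#3,thick] (0,#5) -| (#1+1,9);
  \node[#3] at (0,#4) {$\times$};
  \node[#3] at (0,#5) {$\times$};
  \draw (#1-1,9) -- (#1-1,10) -- (#1+1,10) -- (#1+1,9);
  \node[#3,font=\scriptsize] at (#1,9.5) {$T_{#2}$};}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.36cm,y=0.4cm]
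  \draw[gray] (-8,0) rectangle (8,9);
  \draw[gray,dotted] (0,0) -- (0,9);
  \blk{-6}{1}{red}{3}{5}
  \blk{-2}{2}{blue}{4}{6}
  \blk{2}{4}{teal}{8}{2}
  \blk{6}{3}{orange}{7}{1}
  \draw (2,10) -- (2,10.6) -- (6,10.6) -- (6,10);
  \draw (-2,10) -- (-2,11.2) -- (4,11.2) -- (4,10.6);
  \draw (-6,10) -- (-6,11.8) -- (1,11.8) -- (1,11.2);
  \node[font=\small] at (0,-1) {(a) $A=\{1,2\}$: no cut edge, 2 crossings.};
\end{tikzpicture}
\hfil
\begin{tikzpicture}[x=0.36cm,y=0.4cm]
  \draw[gray] (-8,0) rectangle (8,9);
  \draw[gray,dotted] (0,0) -- (0,9);
  \blk{-6}{1}{red}{3}{5}
  \blk{-2}{3}{orange}{1}{7}
  \blk{2}{4}{teal}{8}{2}
  \blk{6}{2}{blue}{6}{4}
  \draw (-2,10) -- (-2,10.6) -- (2,10.6) -- (2,10);
  \draw (0,10.6) -- (0,11.2) -- (6,11.2) -- (6,10);
  \draw (-6,10) -- (-6,11.8) -- (3,11.8) -- (3,11.2);
  \node[font=\small] at (0,-1) {(b) $A=\{1,3\}$: 2 cut edges, 4 crossings.};
\end{tikzpicture}
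\caption{The reduction for the graph with the two edges $\{1,2\}$ and $\{3,4\}$, where $d=1$ and $k_0=2$.
The drawings use \texttt{po}-leaders, and the heights of the sites are not to scale.}
\label{fig:example}
\end{figure}

\section{General Position and Other Leader Types}
\label{sec:variants}

The proof of Theorem~\ref{thm:np} uses only the vertical order of the sites and the crossing rule of Lemma~\ref{lem:rule}.
We may therefore move the sites or change the leaders as long as both are preserved.
Klawitter et~al.\ remark that their reduction does not depend on collinear sites, and the same is true here.

\begin{corollary}
Theorem~\ref{thm:np} remains true if no two sites share a coordinate and no three sites are collinear.
\end{corollary}

\begin{proof}
Let the map be $[-N,N]\times[-N-1,0]$, and move the $r$-th highest site to the point $(\varepsilon r^2,-r)$, where $\varepsilon=1/(2N^2)$.
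The sites lie on a parabola and have distinct x-coordinates in $(0,1)$.
The line through the $r$-th and the $t$-th site meets the upper boundary at $x=-\varepsilon rt\in(-1,0)$.
All positions have $|x|\ge1$.
For both leader types, a leader therefore passes every higher site on the right if its leaf is right of the axis, and on the left otherwise.
This is the only property of the sites used in the proof of Lemma~\ref{lem:rule}.
\end{proof}

Call a segment \emph{diagonal} if it has slope $\pm1$.
A \emph{\texttt{do}-leader} leaves its site diagonally upwards and ends vertically.
A \emph{\texttt{pd}-leader} leaves its site horizontally and ends with an upward diagonal that continues in the same horizontal direction.

\begin{corollary}
Minimizing the number of leader crossings is NP-hard for \texttt{do}-leaders and for \texttt{pd}-leaders.
\end{corollary}

\begin{proof}
Take the construction of Theorem~\ref{thm:np}.
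For \texttt{do}-leaders, raise the upper boundary until all sites are at least $N$ below it.
For \texttt{pd}-leaders, compress the map vertically until all sites are less than $1$ below it.
In both cases every site can reach every position.
We verify the crossing rule, with $p$, $q$, $\ell_p$, and $\ell_q$ as in the proof of Lemma~\ref{lem:rule}.

The leader of $p$ passes right of $q$, so the two leaders cross if $\ell_q$ is right of $\ell_p$.
Each leader meets the axis only at its site, so they are disjoint if $\ell_q$ is left of the axis.
Now let $\ell_q$ lie between the axis and $\ell_p$.
Then the leader of $q$ lies strictly above the line through the diagonal of the leader of $p$.
It also lies strictly left of that leader's vertical segment (for \texttt{do}) or strictly above its horizontal segment (for \texttt{pd}).
So again the leaders are disjoint.
\end{proof}

\section{Discussion and Open Problems}

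We have seen that crossing minimization for geophylogenies contains \textsc{Minimum Bisection} up to an additive constant that depends only on the size and the maximum degree of the graph.
The balance condition comes from the evenly spaced leaves, and the edges come from ties between otherwise symmetric sets of sites.

Two questions are left untouched by this argument.
First, the constant $k_0$ is typically much larger than the cut, so the reduction does not rule out good approximation algorithms.
Second, the lower bound~\eqref{eq:total} holds for every tree built from the subtrees $T_i$, but attaining it relies on the caterpillar shape.
It would be interesting to find an equally short reduction for balanced trees.

\end{document}
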